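\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\AR}{\ensuremath{\mathsf{AR}}}
\newcommand{\ANR}{\ensuremath{\mathsf{ANR}}}
\newcommand{\I}{\mathbb{I}}

\begin{document}

\title[Small orbits and Shapes of fixed-point sets]{Small orbits and Shapes of fixed-point sets of semifree actions on Keller spaces: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a compact group $G$ act semifreely and nontrivially on the Hilbert cube $Q$, with fixed point set $A$. Van Mill and West have shown that (1) if $A$ is a Z-set, for instance a point, then $G$ also acts semifreely with fixed point set $A$ and arbitrarily small orbits, and (2) if $A$ is an \ANR, then every Z-set with the Shape of $A$ is the fixed point set of such actions. They have also (3) extended the Shape invariance in (2) to compact $Q$-manifolds. We give short proofs of all three results. For (1), a single explicit construction, an action on a family of metric balls, replaces their Venetian Blind Lemma and their argument in $Q^\infty$. We obtain (2) and (3) together by working inside a collar, without Chapman's Complement Theorem.
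\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Throughout, spaces are separable and metrizable, and $G$ is a compact group.

An action of $G$ is \emph{semifree} if every point is either fixed by all of $G$ or fixed by the identity element alone. It is \emph{based-free} if, in addition, there is exactly one fixed point. A \emph{Keller space} is a compact convex set of infinite dimension in a Fr\'echet space. Every such set is homeomorphic to the Hilbert cube $Q$ \cite{keller,bp}, so it is enough to study actions on $Q$.

Which subsets of $Q$ are fixed point sets of semifree actions? For a group of prime order $p$ they must be acyclic mod $p$, by Smith~\cite{smith}, and Jones~\cite{jones} proved a converse for finite complexes. Van Mill and West~\cite{vmw} recently went well beyond polyhedra. Their main theorem \cite[Theorem 5.1]{vmw} says that \emph{if a compact \ANR\ $A$ is the fixed point set of a nontrivial semifree action of $G$ on $Q$, then each Z-set of $Q$ with the Shape of $A$ is the fixed point set of semifree actions of $G$ on $Q$ with arbitrarily small orbits.} (Nontriviality is tacit there; it enters through \cite[Theorem 3.2]{vmw}.) Our purpose is to give a simpler proof of this theorem, of the results on small orbits on which it rests, and of its extension to $Q$-manifolds.

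In \cite{vmw}, small orbits are obtained in three stages. A based-free action is made from the given action. It is then made small by an inductive shrinking process with control on orbits, the Venetian Blind Lemma. Lastly, infinitely many copies of the small action are combined with the given action on $Q^\infty$. We omit all three stages. We attach to each point of the given $G$-space a ball in $Q$ whose radius is almost constant on orbits and vanishes exactly at the fixed points. The group carries balls to balls by affine maps which move points very little, and solving one inequality shows that the total space is a Hilbert cube.

To change the fixed point set within its Shape class, we keep an idea of \cite{vmw}: conjugate the action by a slide along a collar, and then by a homeomorphism of complements. We choose the slide so that the whole estimate is one triangle inequality, and we build the homeomorphism of complements by a short induction. Both take place inside the collar. The case of a manifold therefore needs no extra work, whereas in \cite[Theorem 7.2]{vmw} the manifold is embedded in a Hilbert cube and the proof of Chapman's Complement Theorem is re-examined.

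Some other debts should be recorded. Our space of balls is a kind of variable product in the sense of Anderson and Schori~\cite{as}. A diagonal copy of the fixed point set also appears in the proof of \cite[Theorem 4.4]{vmw}. Slowing down a radial coordinate is a familiar device in shrinking arguments, and actions are compressed by conjugation in \cite{gms}. Lemma~\ref{complement} is a one-sided version of Chapman's argument~\cite{chapman:shape}, in the spirit of the open regular neighborhoods of \cite{sgh}, and Lemma~\ref{makeZ} is essentially the construction in \cite[Theorem 3.2]{vmw}. We prove both and claim no novelty for them. No result of \cite{vmw} is assumed.

\subsection{Tools from Infinite-Dimensional topology}\label{tools}
We use five standard theorems, none of which concerns group actions. In their statements $M$ is a compact $Q$-manifold and $K$ is a compact space. Z-sets and collars are recalled in Section~\ref{preliminaries}.

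\begin{itemize}
\item \emph{Embedding} \cite[18.2]{chapman}. A map $K\to M$ whose restriction to a closed (possibly empty) set $L$ is a Z-embedding can be approximated by, and is homotopic to, Z-embeddings that agree with it on $L$.

\item \emph{Unknotting} \cite[19.4]{chapman}. If $e_0,e_1:K\to M$ are homotopic Z-embeddings, then $ke_0=e_1$ for some homeomorphism $k$ of $M$. If each track of the homotopy lies in a member of an open cover $\mathcal U$, then $k$ can be taken $\mathcal U$-close to the identity.

\item \emph{Stability} \cite[15.1]{chapman}. The projection $M\times Q\to M$ can be approximated by, and hence is homotopic to, homeomorphisms.

\item \emph{Collaring} \cite[16.2]{chapman}. A Z-set in $M$ which is itself a $Q$-manifold has a collar.

\item \emph{Edwards' Theorem} \cite[44.1 and 22.1]{chapman}. If $K$ is an \ANR, then $K\times Q$ is a $Q$-manifold. If $K$ is an \AR, then $K\times Q\approx Q$.
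\end{itemize}

\subsection{Plan of the paper}
Section~\ref{small} proves Theorems 3.3 and 4.4 of \cite{vmw}, on small orbits. Section~\ref{manifolds}, which is independent of it, proves their Theorem 7.2. Section~\ref{applications} deduces their main theorem and their Corollary 7.3. We do not discuss the isotopy theorems or the K-theoretic obstructions of \cite{vmw}.

\section{Preliminaries}\label{preliminaries}

We write $\I=[0,1]$ and use $\approx$ for ``is homeomorphic to''. Our model of the Hilbert cube is
$$
Q=\prod_{i=1}^\infty\,[0,1/i],\qquad d(x,y)=\max_i|x_i-y_i|.
$$
It has diameter $1$, and its closed balls are products of intervals. Homeomorphisms of compact spaces are uniformly continuous, so the existence of actions with arbitrarily small orbits does not depend on the model or on the metric.

A closed subset $A$ of a compact \ANR\ $M$ is a \emph{Z-set} if the identity of $M$ can be approximated by maps into $M\setminus A$. A \emph{Z-embedding} is an embedding onto a Z-set. Closed subsets and finite unions of Z-sets are Z-sets, as are the points of $Q$ and the two ends of $M\times\I$. A \emph{collar} on a compact set $B\subseteq M$ is a copy of $B\times\I$ in $M$ such that $(b,0)=b$ for $b\in B$ and $B\times[0,1)$ is open.

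From Shape theory we need two facts \cite[Chapter I]{ms}. Every Shape morphism from a compact space to an \ANR\ is induced by a map, which is unique up to homotopy. If a map $\kappa:X\to B$ of compact spaces is a Shape equivalence, then for every \ANR\ $P$ the induced function on homotopy classes
\begin{equation}\label{bijection}
\kappa^*:[B,P]\longrightarrow[X,P]\quad\text{is a bijection.}
\end{equation}

Finally, let $G$ act on a compact metric space with fixed point set $F$. The diameter of the orbit $Gx$ is a continuous function of $x$ that vanishes on $F$. Hence:
\begin{itemize}
\item[$(\ast)$] For every $\delta>0$ and every neighborhood $U$ of $F$, there is a neighborhood $V$ of $F$ such that each orbit meeting $V$ lies in $U$ and has diameter less than $\delta$.
\end{itemize}

\section{Small actions on the Hilbert cube}\label{small}

Since a point of $Q$ is a Z-set, the following theorem includes the case of based-free actions.

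\begin{theorem}[small actions]\label{smalltheorem}
Let $G$ act semifreely on $Q$, and let its fixed point set $A$ be a Z-set. Then $G$ has semifree actions on $Q$ with fixed point set $A$ and arbitrarily small orbits.
\end{theorem}

\begin{proof}
As $A\neq Q$, the group is nontrivial, and so $A\neq\emptyset$ by the fixed point property of $Q$. Put $W=Q\times\I$. By Unknotting there is a homeomorphism $Q\to W$ sending each $a\in A$ to $(a,0)$. Thus $G$ acts semifreely on $W$ with fixed point set $F=A\times\{0\}$. For $w=(q,r)\in W$ put
$$
q(w)=q,\qquad t(w)=r+d(q,A).
$$
The zero set of $t$ is $F$. Fix an integer $N\ge1$.

\begin{step}
A radius that is almost constant on orbits.
\end{step}

By $(\ast)$ we can choose, starting from the top, numbers $1>t_N>\dots>t_1>t_0=0$ such that
\begin{enumerate}
\item[(a)] $\diam q(O)<1/N$ for each orbit $O$ that meets $\{t\le t_N\}$;
\item[(b)] for $1\le k<N$, each orbit that meets $\{t\le t_k\}$ lies in $\{t<t_{k+1}\}$.
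\end{enumerate}
Let $\phi$ be a homeomorphism of $[0,\infty)$ with $\phi(t_k)=k/N$ for $0\le k\le N$, and put
$$
\sigma(w)=\min\{1,\phi(t(w))\}.
$$
The zero set of $\sigma$ is $F$. On an orbit outside $F$, the minimum of $\sigma$ lies in $(\frac{k-1}N,\frac kN]$ for some $1\le k\le N$. The maximum is then at most $\frac{k+1}N$, by (b) if $k<N$ and trivially if $k=N$. So $\sigma$ varies by at most $2/N$ on every orbit.

\begin{step}
The action on the space of balls.
\end{step}

Let $D(w)$ be the closed ball in $Q$ with center $q(w)$ and radius $\sigma(w)$. Thus $D(w)=\prod_i[l_i(w),u_i(w)]$, where
$$
l_i=\max\{0,\,q_i-\sigma\},\qquad u_i=\min\{1/i,\,q_i+\sigma\}.
$$
If $w\notin F$, all these intervals are nondegenerate, and if $w=(a,0)\in F$, then $D(w)=\{a\}$. \emph{Each $l_i$ and each $u_i$ varies by at most $3/N$ on every orbit.} For an orbit that meets $\{t\le t_N\}$ this follows from (a) and Step~1. On any other orbit $\sigma=1$, so that $D(w)=Q$ throughout.

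Now put
$$
T=\{(w,x)\in W\times Q: x\in D(w)\},\qquad p(w,x)=x.
$$
Let $G$ act on $T$ by sending $(w,x)$ to $(gw,x')$, where $x\mapsto x'$ is the map $D(w)\to D(gw)$ that is increasing, affine and onto in each coordinate. To see that this is a continuous action, consider the surjection of compact spaces $\pi:W\times\I^\infty\to T$ given by
$$
\pi(w,z)=\Bigl(w,\ \bigl((1-z_i)\,l_i(w)+z_i\,u_i(w)\bigr)_i\Bigr).
$$
Its only nondegenerate fibers are the sets $\{w\}\times\I^\infty$ with $w\in F$. The action $g(w,z)=(gw,z)$ fixes these pointwise, so it descends to a continuous action on $T$, which is the one described.

The projection $T\to W$ is equivariant, and there is just one point over each point of $F$. Hence the action on $T$ is semifree, with fixed point set $\Delta=\{(a,0,a):a\in A\}$. The formula for $\pi$ and the estimate on $l_i$ and $u_i$ give
\begin{equation}\label{almost}
d\bigl(p(gy),p(y)\bigr)\le 3/N\qquad(g\in G,\ y\in T).
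\end{equation}

\begin{step}
$T$ is a Hilbert cube, and $p$ is close to a homeomorphism.
\end{step}

Since $d\le 1$, a point $(q,r,x)$ of $W\times Q$ is in $T$ if and only if $d(x,q)\le\phi(r+d(q,A))$. Solved for $r$, this reads
$$
r\ \ge\ \rho(q,x):=\max\bigl\{0,\ \phi^{-1}(d(x,q))-d(q,A)\bigr\}.
$$
The function $\rho$ is continuous, and $\rho\le\phi^{-1}(1)=t_N<1$. Stretching each interval $[\rho(q,x),1]$ linearly onto $\I$ therefore gives a homeomorphism $T\to W\times Q$. It turns $p$ into the projection onto the last factor, and it carries $\Delta$ into the end $r=0$. So $\Delta$ is a Z-set in $T$, and by Stability there is a homeomorphism $h:T\to Q$ with $d(h,p)<1/N$.

The map $a\mapsto h(a,0,a)$ is a Z-embedding of $A$. The straight-line homotopy from it to the inclusion has its tracks in open balls of radius $1/N$. By Unknotting there is a homeomorphism $k$ of $Q$, within $2/N$ of the identity, with $kh(a,0,a)=a$ for all $a\in A$. Transfer the action from $T$ to $Q$ by $kh$. The result is semifree with fixed point set $A$. Since $d(kh,p)\le3/N$, \eqref{almost} shows that its orbits have diameter at most $9/N$.
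\end{proof}

\begin{remark}
The point $(w,x)\in T$ has the same isotropy group as $w$. So the proof applies to any action of $G$ on $Q$, semifree or not, whose fixed point set is a nonempty Z-set. It yields actions with arbitrarily small orbits, the same fixed point set and the same collection of isotropy groups.
\end{remark}

\section{From \ANR's to their Shapes}\label{manifolds}

\begin{theorem}\label{shapetheorem}
Let $G$ act semifreely on a compact $Q$-manifold $M$, and let its fixed point set $A$ be an \ANR\ and a Z-set. Let $X$ be a Z-set in $M$, and suppose that some Shape equivalence $\kappa:X\to A$ is homotopic in $M$ to the inclusion of $X$. Then $X$ is the fixed point set of a semifree action of $G$ on $M$. For this action $M\setminus X$ is equivariantly homeomorphic to $(M\setminus A)\times Q$, where $G$ acts on $M\setminus A$ as given and on $Q$ trivially.
\end{theorem}

We may assume that $A\ne\emptyset$. The proof rests on two lemmas. The first involves no group.

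\begin{lemma}\label{complement}
Let $B=B\times\{0\}\subseteq B\times\I$, where $B$ is a compact $Q$-manifold. Let $X\subseteq B$ be a closed set whose inclusion into $B$ is a Shape equivalence. Then there is a homeomorphism $f:(B\times\I)\setminus B\to(B\times\I)\setminus X$ that is the identity on $B\times\{1\}$.
\end{lemma}

\begin{proof}
We claim that \emph{for every open neighborhood $V$ of $X$ in $B\times\I$ and every $c\in(0,1]$, there is a homeomorphism $k$ of $B\times\I$ with $k(B)\subseteq V$ that is the identity on $X$ and on $B\times[c,1]$.}

We may assume that $V\subseteq B\times[0,c)$. By surjectivity in \eqref{bijection} and Borsuk's homotopy extension theorem, the inclusion of $X$ into the \ANR\ $V$ extends to a map $e:B\to V$. By the Embedding theorem we may take $e$ to be a Z-embedding into $B\times[0,c]$, still with image in $V$. It agrees on $X$ with the inclusion $B\to B\times[0,c]$, so the two maps are homotopic by injectivity in \eqref{bijection}. Unknotting, applied to $B\times\{0,c\}$, gives a homeomorphism of $B\times[0,c]$ that equals $e$ on $B$ and the identity on $B\times\{c\}$. Extending it by the identity proves the claim.

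Let $V_n$ be the open $1/n$-neighborhood of $X$. Let $h_0$ be the identity and $c_0=1$. Given a homeomorphism $h_{n-1}$ that is the identity on $X$, and given $c_{n-1}$, apply the claim to $V=h_{n-1}^{-1}(V_n)$ and $c=c_{n-1}$, and put $h_n=h_{n-1}k$. Then $h_n(B)\subseteq V_n$, so there is a positive $c_n<c_{n-1}/2$ with
$$
X\subseteq h_n(B\times[0,c_n])\subseteq V_n.
$$
Since $h_n=h_{n-1}$ on $B\times[c_{n-1},1]$, we may define $f$ to be $h_n$ on $B\times[c_n,1]$. It maps the open set $B\times(c_n,1]$ homeomorphically onto the complement of $h_n(B\times[0,c_n])$. These complements are open, they increase with $n$, and their union is $(B\times\I)\setminus X$.
\end{proof}

\begin{lemma}\label{slide}
Let $G$ act on a compact space $M$, and suppose that its fixed point set $B$ has a collar. Let $f$ be any map from $M\setminus B$ to a metric space. Then there is a homeomorphism $\psi$ of $M\setminus B$ such that $\diam f\psi(Gm)\to0$ as $d(m,B)\to 0$.
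\end{lemma}

\begin{proof}
The map $f$ is uniformly continuous on each $B\times[2^{-j-1},2^{-j}]$. Cutting these intervals finely enough, we obtain $1=s_0>s_1>\cdots\to0$ such that
$$
\varepsilon_n=\sup_{b\in B}\,\diam f\bigl(\{b\}\times[s_{n+1},s_n]\bigr)\longrightarrow0.
$$
By $(\ast)$ and the uniform continuity of $(b,t)\mapsto f(b,s_n)$, we can next choose $1=t_0>t_1>\cdots\to0$ with the following property. If $n\ge1$ and an orbit meets $B\times[0,t_n]$, then it lies in $B\times[0,t_{n-1})$, and its projection $P$ to $B$ satisfies $\diam f(P\times\{s_n\})<1/n$.

Let $\phi$ be a homeomorphism of $\I$ with $\phi(t_n)=s_n$ for all $n$. Put $\psi(b,t)=(b,\phi(t))$ on the collar, and let $\psi$ be the identity elsewhere. Consider an orbit $O\subseteq M\setminus B$ that meets $B\times[0,t_1]$. As $O$ is compact, there is a largest $n$ such that $O$ meets $B\times[0,t_n]$. Then $O\subseteq P\times[t_{n+1},t_{n-1}]$, so $\psi(O)\subseteq P\times[s_{n+1},s_{n-1}]$ and
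$$
\diam f\psi(O)\le 1/n+2\max\{\varepsilon_{n-1},\varepsilon_n\}.
$$
For $O=Gm$ we have $n\to\infty$ as $d(m,B)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shapetheorem}]
Let $G$ act on $M'=M\times Q$ through the first factor. The fixed point set $B=A\times Q$ is a Z-set and, by Edwards' Theorem, a $Q$-manifold. So it has a collar. Choose an embedding $e:X\to B$ homotopic to $x\mapsto(\kappa(x),0)$, and put $X'=e(X)$. The inclusion $X'\to B$ is a Shape equivalence. Lemma~\ref{complement} gives a homeomorphism $f:M'\setminus B\to M'\setminus X'$ that is the identity off the collar. Let $\psi$ be given by Lemma~\ref{slide}.

Transfer the free action on $M'\setminus B$ to $M'\setminus X'$ by $f\psi$, and let $G$ fix $X'$ pointwise. Suppose that points $y_j=f\psi(m_j)$ converge to $x\in X'$. Then $(m_j)$ has no cluster point in $M'\setminus B$, so $d(m_j,B)\to0$. By Lemma~\ref{slide} the diameter of the new orbit of $y_j$ tends to $0$, whence $g_jy_j\to x$ for any $g_j\in G$. So the new action on $M'$ is continuous. It is semifree with fixed point set $X'$.

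By Stability there is a homeomorphism $\theta:M'\to M$ homotopic to the projection. Then $\theta e$ is a Z-embedding homotopic to $\kappa$, and hence to the inclusion of $X$. By Unknotting we may alter $\theta$ so that $\theta(X')=X$. Now transfer the action to $M$ by $\theta$. The equivariant homeomorphism in the statement is $\theta f\psi$.
\end{proof}

\begin{remark}
Recall that $M\times Q\approx M$, and note that $M\times Q$ is a $G$-\ANR\ if $M$ is. Hence the last sentence of Theorem~\ref{shapetheorem} says that the new action is \emph{quasitame} in the sense of \cite[Definition 7.1]{vmw}, and \emph{semitame} if the given action is a $G$-\ANR\ action. So we have all of \cite[Theorem 7.2]{vmw}.
\end{remark}

\section{Applications: the main theorem}\label{applications}

It remains to remove the assumption that $A$ is a Z-set.

\begin{lemma}\label{makeZ}
Let $G$ act semifreely on a compact $Q$-manifold $M$ with fixed point set $A\neq M$. Then $G$ also acts semifreely on $M$ with fixed point set a Z-set homeomorphic to $A\times Q$.
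\end{lemma}

\begin{proof}
Give $M$ a metric bounded by $1$. The function $\lambda(m)=\diam Gm$ is continuous and invariant, with zero set $A$. The cone $(M\times\I)/(M\times\{0\})$ is an \AR\ \cite[5.4.2]{vm}, and hence so is its retract $Y=\{[m,s]:s\le\lambda(m)\}$. The action $g[m,s]=[gm,s]$ on $Y$ is free off the vertex $v$, and $Y\ne\{v\}$ because $A\ne M$.

By Edwards' Theorem and Stability, $M\times Y^\infty\times Q\approx M\times Q\approx M$. The diagonal action on this product, trivial on $Q$, is semifree with fixed point set $A\times\{(v,v,\dots)\}\times Q$. This is a Z-set, as one sees by replacing a distant $Y$-coordinate by a constant different from $v$.
\end{proof}

\begin{theorem}[van Mill and West]\label{main}
Let $G$ act semifreely and nontrivially on a compact $Q$-manifold $M$, and let its fixed point set $A$ be an \ANR. Let $X$ be a compact space with $\Sh(X)=\Sh(A)$.
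\begin{enumerate}
\item $X$ is homeomorphic to the fixed point set of a semifree action of $G$ on $M$.
\item If $M=Q$ and $X$ is a Z-set in $Q$, then $X$ itself is the fixed point set of semifree actions of $G$ on $Q$ with arbitrarily small orbits.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $A\times Q$ is an \ANR\ with the Shape of $A$, Lemma~\ref{makeZ} allows us to assume that $A$ is a Z-set. Let $\kappa:X\to A$ be a map inducing a Shape equivalence. For (1), place $X$ in $M$ by a Z-embedding homotopic to $\kappa$, and apply Theorem~\ref{shapetheorem}. In (2), the inclusion of $X$ is already homotopic to $\kappa$, because $Q$ is contractible. Apply Theorem~\ref{shapetheorem} and then Theorem~\ref{smalltheorem}.
\end{proof}

As an illustration we recover \cite[Corollary 5.3]{vmw}.

\begin{corollary}
Let $G$ be a nontrivial compact Lie group. Every Z-set of trivial Shape in a Keller space is the fixed point set of semifree actions of $G$ with arbitrarily small orbits.
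\end{corollary}

\begin{proof}
The cone $C(G)$ is an \AR, so $C(G)\times Q\approx Q$. Left translation on the first factor is a nontrivial semifree action whose fixed point set is a copy of $Q$. Apply Theorem~\ref{main}(2).
\end{proof}

Theorem~\ref{smalltheorem} makes no local assumption on $A$, but the collar in Section~\ref{manifolds} does require an \ANR. This leaves the following problem.

\begin{question}
Does Theorem~\ref{main} remain true if $A$ is not assumed to be an \ANR?
\end{question}

\section{Tool declaration}

This paper was written by an AI language model. The proofs do not depend on any computer calculation.

\end{document}
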